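\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
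\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Abelian actions and complex structures on compact Lie groups]
{Abelian actions and complex structures on compact Lie groups: transversality, classification and deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loeb, Manjar\'{\i}n and Nicolau associated a complex structure, or a normal almost contact structure, on a semisimple compact Lie group $\K$ to each two-sided $\C^l$-action on $\G/\U$ that is transverse to $\K$. We show that transversality is decided by the signs of finitely many determinants, one for each element of the Weyl group, and we classify the resulting structures up to isomorphism.

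In even dimension we compute the cohomology of the tangent bundle for all these structures, and we determine when the deformations of the action give the Kuranishi family. This does not always happen: every such group carries complex structures that are deformation equivalent to left-invariant ones and are associated to no holomorphic Abelian action on $\G/\U$.
\end{abstract}

\maketitle

\section{Introduction}

Left-invariant complex structures on a compact Lie group $\K$ of even dimension go back to Samelson \cite{Sam} and Wang \cite{Wang}. For $\K$ semisimple, Loeb, Manjar\'{\i}n and Nicolau \cite{LMN} placed them in a larger family. Let $\G$ be the complexification of $\K$ and $\mathrm B=\HH\cdot\U$ a Borel subgroup. A morphism $\Lambda=(\Lambda_1,\Lambda_2):\C^l\to\HH\times\HH$ acts on $\G/\U$ by multiplication on both sides. They proved that, under a transversality hypothesis, this action induces on $\K$ a complex structure or, in odd dimension, a normal almost contact structure (\emph{nacs}). The structure is left-invariant exactly when $\Lambda_1$ is trivial. The hypothesis has to be checked at every point of $\K$, and for a general group the non-invariant examples of \cite{LMN} are perturbations of invariant ones.

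Later results mostly concern a neighborhood of the invariant structures, or particular groups. Ishida and Kasuya \cite{IK1} found the Kuranishi space of a left-invariant structure on a simply connected group. For nearby structures satisfying a genericity condition, they computed the cohomology of the tangent bundle and deduced that these structures are not biholomorphic to invariant ones. Barbaro \cite{Bar} obtained pluriclosed deformations with the latter property for a dense set of parameters. For $\mathrm{SU}(3)$, complex structures were attached in \cite{IK2} to two-sided torus actions satisfying a cone condition; see also \cite{HIK}. The model for all of this is the work of Haefliger \cite{Hae} on spheres and of Loeb and Nicolau \cite{LN} on products of spheres, where deformations are governed by Poincar\'e--Dulac resonances.

The purpose of this article is to describe the whole family of \cite{LMN}, for every semisimple group and with no smallness assumption on $\Lambda$. In Section~2 we prove that transversality holds if and only if $|W|$ explicit determinants have the same sign, $W$ being the Weyl group (Theorem~\ref{thm:trans}). In even dimension it is also equivalent to properness of the action. In Section~3 we compute the cohomology of the structure sheaf and of the tangent bundle of each of the complex manifolds $\X_\Lambda$ so obtained (Theorem~\ref{thm:coh}). The answer is a sum over finitely many resonances, each of which has a length. In Section~4 we show that two structures of the family are isomorphic only when they differ by an element of $W$ and an automorphism of $\K$ (Theorem~\ref{thm:class}). Moreover, $\X_\Lambda$ is not homogeneous under any group of biholomorphisms unless $\Lambda_1$ is trivial.

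It is natural to hope that Abelian actions on $\G/\U$ account for all deformations of these manifolds, as they do near the invariant structures. Section~5 shows that this is generically true but false in general. The deformations of the action form the Kuranishi family of $\X_\Lambda$ if and only if there is no resonance of length one (Theorem~\ref{thm:kur}). Each resonance of length one gives an explicit deformation. Apart from an exceptional type of resonance, which requires a factor $\mathfrak{su}(2)$, the deformed manifolds come from no holomorphic $\C^l$-action on $\G/\U$, linear or not (Theorem~\ref{thm:new}). Such manifolds exist for every semisimple $\K$ of even dimension. What remains open is stated in Remark~\ref{rem:open}.

\section{Transversality of Abelian actions}

In this section and the next, $\K$ is any compact connected Lie group. We fix a maximal torus $\T$ with complexification $\HH$, and write $\fh=\ft\oplus\fa$ with $\fa=\mathrm i\ft$, and $\fh'=\fh\cap[\fg,\fg]$. The roots of $\fu$ are the positive ones, $\alpha_i$ are the simple roots and $s_i$ the simple reflections. Weights are complex linear forms on $\fh$ that are real on $\fa$. We fix an invariant scalar product on $\mathrm i\fk$. For $x$ in $\fa$ or $\fa^*$, the convex hull of $Wx$ is denoted by $C(x)$.

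Put $\Y=\G/\U$. The Iwasawa decomposition gives a proper map $\pi:\Y\to\fa$, $\pi(ke^a\U)=a$, with $\pi^{-1}(0)=\K$. Let $l=r$ if $\rank\K=2r$, and $l=r+1$ if $\rank\K=2r+1$. A holomorphic morphism $\Lambda:\C^l\to\HH\times\HH$ defines the action
$$\varphi_\Lambda(c,g\U)=\Lambda_1(c)\,g\,\Lambda_2(c)\,\U .$$
Central elements can be moved from one side to the other, so we always assume that $d\Lambda_1$ takes values in $\fh'$. Let $A_j:\C^l\to\fa$ be the $\fa$-component of $d\Lambda_j$. It is a real linear map.

The transversality conditions of \cite[\S4]{LMN}, read infinitesimally, are the following.
\begin{enumerate}
\item[(III)] The rank is even, and no nonzero $c\in\C^r$ has its fundamental vector field tangent to $\K$ at a point of $\K$.
\item[(IV)] The rank is odd, and at each point of $\K$ the $c\in\C^{r+1}$ whose fundamental vector field is tangent to $\K$ form one fixed real line in $\C\times\{0\}$. After rescaling the first coordinate, this line is $\R\mathbf e_0$, with $\mathbf e_0=(1,0,\dots,0)$.
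\end{enumerate}
Both imply that the action is locally free. We call $\Lambda$ \emph{admissible} if it fulfills (III) or (IV).

\begin{thm}\label{thm:trans}
\begin{enumerate}[\bf (i)]
\item If $\rank\K=2r$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\Lambda$ is admissible;
\item the numbers $\det(A_2+wA_1)$, $w\in W$, computed in fixed bases of $\C^r\cong\R^{2r}$ and $\fa$, are nonzero and have the same sign;
\item the action $\varphi_\Lambda$ is proper.
\end{enumerate}
In that case $\varphi_\Lambda:\C^r\times\K\to\Y$ is a diffeomorphism.
\item If $\rank\K=2r+1$, then $\Lambda$ is admissible if and only if $A_1\mathbf e_0=A_2\mathbf e_0=0$ and the restrictions of $A_1,A_2$ to $\mathrm i\R\times\C^r$ satisfy {\rm(b)}.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:star}
If $\Lambda$ is admissible, so is the morphism with differential $(t\,d\Lambda_1,d\Lambda_2)$ for each $t\in[0,1]$. Hence all the structures of \cite{LMN} are deformations of left-invariant ones.
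\end{cor}

Let $P_k:\fa\to\fa$ be $\Ad_{k^{-1}}$ followed by the orthogonal projection $\mathrm i\fk\to\fa$. Kostant's convexity theorems \cite{Ko2} state that for $x\in\fa$
\begin{equation}\label{kostant}
\{P_kx: k\in\K\}=C(x)=\{\pi(e^xk\U):k\in\K\}.
\end{equation}
The theorem and its corollary rest on the next lemma.

\begin{lem}\label{lem:det}
Let $A_1,A_2:E\to\fa$ be real linear maps, with $\dim E=\dim\fa$. The following are equivalent:
\begin{enumerate}[\bf (1)]
\item $A_2+P_kA_1$ is invertible for every $k\in\K$;
\item the numbers $\det(A_2+wA_1)$, $w\in W$, are nonzero and have the same sign;
\item $0\notin A_2c+C(A_1c)$ for every nonzero $c\in E$.
\end{enumerate}
If they hold, there is $\delta>0$, locally uniform in $(A_1,A_2)$, such that
\begin{equation}\label{dual}
|\mu\circ A_1+\nu\circ A_2|\geq\delta|\nu|\qquad\text{for all }\nu\in\fa^*,\ \mu\in C(\nu).
\end{equation}
\end{lem}

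\begin{proof}
Let $\mathcal S$ be the closure of the set of finite products of the maps $(1-t)\,\mathrm{id}+ts_\alpha$, where $\alpha$ is a root and $t\in[0,1]$. It is a compact semigroup, stable under transposition, and it contains $W$.

We first check that $C(x)\subset\mathcal Sx$. This is a classical fact about majorization, extended to reflection groups by Eaton and Perlman \cite{EP}. Identify $\fa$ with $\fa^*$ and let $y\in C(x)$. We may assume $x$ and $y$ dominant, so that $x-y$ is a nonnegative combination of simple roots. Among the dominant $z\in\mathcal Sx$ with $z-y=\sum c_i\alpha_i$ and all $c_i\ge0$, choose one with $\sum c_i$ minimal. If $z\neq y$, some $i$ has $c_i>0$ and $(z-y,\alpha_i)>0$, and hence $(z,\alpha_i)>0$. For small $t>0$ the point $(1-t)z+ts_iz$ then contradicts minimality. So $z=y$.

Now let $P$ be a product of maps $\mathrm{id}-t_j(\mathrm{id}-s_{\gamma_j})$. Each $\mathrm{id}-s_{\gamma_j}$ has rank one, so $\det(A_2+PA_1)$ is an affine function of each $t_j$ separately. When all $t_j$ are $0$ or $1$, $P$ belongs to $W$. Therefore, for every $P\in\mathcal S$, the number $\det(A_2+PA_1)$ lies in the convex hull of the numbers $\det(A_2+wA_1)$.

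Thus (2) implies that the maps $A_2+PA_1$, $P\in\mathcal S$, are invertible with uniformly bounded inverses. This gives (3). It also gives \eqref{dual}, since $\mu=\nu\circ P$ for some $P\in\mathcal S$. Next, (3) implies (1) by \eqref{kostant}. Finally, (1) implies (2) because $\K$ is connected and $P_k$ runs over $W$ when $k$ runs over $N(\T)$.
\end{proof}

\begin{proof}(of the Theorem and the Corollary)
At $ke^a\U$, the derivative of $\pi$ along the fundamental vector field of $c$ is
\begin{equation}\label{deriv}
(A_2+P_kA_1)c .
\end{equation}
Indeed, after translating by $k^{-1}$ on the left and $e^{-a}$ on the right, this vector becomes the class of $\Ad_{k^{-1}}d\Lambda_1(c)+d\Lambda_2(c)$ in $\fg/\fu$. The projection of $\fg=\fk\oplus\fa\oplus\fu$ onto $\fa$ agrees on $\mathrm i\fk$ with the orthogonal projection, and \eqref{deriv} follows. So (III) is condition (1) of the lemma, and (a) is equivalent to (b).

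Assume (a). Integrating \eqref{deriv} along an orbit gives
$$\pi(\varphi_\Lambda(c,z))-\pi(z)\in A_2c+C(A_1c).$$
By (3), the distance from $0$ to this set is at least a positive constant times $|c|$. So the action is proper. Moreover $c\mapsto\pi(\varphi_\Lambda(c,z))$ is a proper local diffeomorphism $\C^r\to\fa$, hence a diffeomorphism. This proves that $\C^r\times\K\to\Y$ is a diffeomorphism.

If (a) fails, there is $c\ne0$ with $-A_2c\in C(A_1c)$. By the second equality in \eqref{kostant}, for each $t>0$ there is $k\in\K$ with
$$\pi(\varphi_\Lambda(tc,k))=\pi(e^{tA_1c}k\U)+tA_2c=0.$$
So the action is not proper.

In the odd case, (IV) says that $\ker(A_2+P_kA_1)=\R\mathbf e_0$ for all $k$. If $(A_2+wA_1)\mathbf e_0=0$ for all $w$, then $A_1\mathbf e_0\in\fh'$ is $W$-invariant. It therefore vanishes, and so does $A_2\mathbf e_0$. Part (ii) now follows from the lemma with $E=\mathrm i\R\times\C^r$.

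For $x\in\fa\cap\fh'$ one has $0\in C(x)$, and hence $C(tx)\subset C(x)$ for $t\in[0,1]$. The corollary follows from (3).
\end{proof}

\begin{exam}\label{ex:su2}
For $\K=\mathrm{SU}(2)\times\mathrm{SU}(2)$ one has $\Y=(\C^2\setminus\{0\})^2$, and $\varphi_\Lambda$ is the flow of a diagonal vector field $\sum a_iz_i\partial_{z_i}+\sum b_jw_j\partial_{w_j}$. Up to a common factor, the four determinants are the numbers $\operatorname{Im}(\bar a_ib_j)$. In this case we recover the weak hyperbolicity condition of \cite{LN}.
\end{exam}

\section{Resonances and cohomology}

Let $\rank\K=2r$ and let $\Lambda$ be admissible. Put $\fd=\fh'\oplus\fh$ and $V=d\Lambda(\C^r)\subset\fd$; we identify $V$ with $\C^r$. By Theorem~\ref{thm:trans}, the manifold $\K$ with its induced complex structure is the orbit space $\X=\X_\Lambda=\Y/V$. Its holomorphic tangent sheaf is denoted by $\Theta$.

For $x\in\fg$, let $x^L$ and $x^R$ be the left- and right-invariant complex vector fields on $\K$ with value $x$ at $e$. For $z=(x,y)\in\fd$ put $Z_z=x^R+y^L$. The natural map $T^\C\K\to T^{1,0}\Y|_\K$ is onto, its kernel is spanned by $\fu^L$, and it sends $Z_z$ to the holomorphic vector field defined by $z$. Hence $T^{0,1}\X$ is trivialized by the Lie algebra
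$$\fl=Z_V\ltimes\fu^L .$$
Similarly, the $(0,1)$-bundle of $\Y=V\times\K$ is spanned by
\begin{equation}\label{bundle}
\fu^L,\qquad Z_v-\partial_v,\qquad\overline{\partial_v}\qquad(v\in V),
\end{equation}
where $\partial_v$ is the constant holomorphic vector field on $V$. So the class of the principal bundle $\Y\to\X$ is, up to sign, the map $V^*\to H^1(\X,\cO)$ given by the constant forms $V^*\subset\fl^*$.

An object has \emph{weight} $(\mu,\nu)$ if $Z_{(x,y)}$ acts on it by $\mu(x)+\nu(y)$. For a root vector $e_\alpha$, the fields $e_\alpha^R$ and $e_\alpha^L$ have weights $(-\alpha,0)$ and $(0,\alpha)$. Let $\cR=\bigoplus E_\lambda^*\otimes E_\lambda$ be the algebra of representative functions on $\K$, where $E_\lambda$ is the irreducible module of highest weight $\lambda$. Put $w\cdot\lambda=w(\lambda+\rho)-\rho$, with $\rho$ the half sum of the positive roots. Kostant's theorem \cite{Ko1} gives
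\begin{equation}\label{kostant2}
H^q(\fu,\cR)=\bigoplus_\lambda\ \bigoplus_{\ell(w)=q}E_\lambda^*\otimes\C_{w\cdot\lambda}.
\end{equation}
The weights of a summand are the pairs $(\mu,w\cdot\lambda)$ with $\mu$ a weight of $E_\lambda$.

\begin{defn}
A \emph{resonance} of $\Lambda$ consists of a root $\alpha$, an element $w\in W$, a dominant weight $\lambda$ of $\K$ and a weight $\mu$ of $E_\lambda$ such that
$$\alpha\circ d\Lambda_1=\mu\circ d\Lambda_1+(w\cdot\lambda)\circ d\Lambda_2 .$$
Its \emph{length} is $\ell(w)$ and its \emph{weight} is $\beta=(\mu-\alpha,\,w\cdot\lambda)$.
\end{defn}

The weight $\beta$ is nonzero and vanishes on $V$. Put
$$\fN^q=\bigoplus_\alpha\big(H^q(\fu,\cR)\otimes e_\alpha^R\big)^V .$$
Each resonance of length $q$ contributes to $\fN^q$ a subspace of weight $\beta$, whose dimension is the multiplicity of $\mu$ in $E_\lambda$. Since $\cR^\fu=\C[\Y]$, the elements of $\fN^0$ are $V$-invariant holomorphic vector fields on $\Y$.

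\begin{thm}\label{thm:coh}
An admissible $\Lambda$ has finitely many resonances, and there are $\T\times\T$-equivariant isomorphisms
$$H^q(\X,\cO)\cong\ext^qV^*,\qquad
H^q(\X,\Theta)\cong\big(\ext^qV^*\otimes\fd/V\big)\oplus\displaystyle\bigoplus_{j=0}^q\ext^{q-j}V^*\otimes\fN^j .$$
\end{thm}

The reduction to \eqref{kostant2} by the Peter--Weyl theorem is the method of \cite{IK1}. The following lemma allows us to dispense with smallness and genericity.

\begin{lem}\label{lem:nonres}
Let $\mu$ be a weight of $E_\lambda$ and $\nu=w\cdot\lambda+\gamma$, where $\gamma$ is zero or a positive root. Then $\mu\in C(\nu)$. If $(\mu,\nu)$ vanishes on $V$, then $\lambda=0$ and $(w,\gamma)$ is either $(1,0)$ or some $(s_i,\alpha_i)$.
\end{lem}

\begin{proof}
We have $w^{-1}\nu-\lambda=(\rho-w^{-1}\rho)+w^{-1}\gamma$, and $\rho-w^{-1}\rho$ is the sum of the positive roots that $w$ makes negative. If $w^{-1}\gamma$ is negative, it cancels one of these roots. So $w^{-1}\nu-\lambda$ is always a sum of positive roots. Since $\lambda$ is dominant, this implies $\lambda\in C(\nu)$, and hence $\mu\in C(\nu)$.

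If $(\mu,\nu)$ vanishes on $V$, then $\nu=0$ by \eqref{dual}. Therefore $\lambda=0$ and the above sum of positive roots is empty. This leaves only the stated pairs.
\end{proof}

\begin{proof}(of the Theorem)
For a resonance, the lemma and \eqref{dual} give
\begin{equation}\label{bound}
\delta\,|w\cdot\lambda|\le|\alpha\circ A_1|,
\end{equation}
which proves finiteness.

A finite-dimensional $\fl$-module $N$ defines a holomorphic vector bundle on $\X$ whose Dolbeault complex is the Lie algebra complex $C^*(\fl,C^\infty(\K)\otimes N)$. The Peter--Weyl projections commute with the differential. The cohomology is finite-dimensional and the differential has closed range, so $C^\infty(\K)$ may be replaced by $\cR$. If $V$ acts semisimply on $N$, the nonzero $V$-weight spaces are acyclic, and we obtain
\begin{equation}\label{HS}
H^*(\fl,C^\infty(\K)\otimes N)=\ext^*V^*\otimes H^*(\fu,\cR\otimes N)^V .
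\end{equation}
By Lemma~\ref{lem:nonres} with $\gamma=0$, the space $H^*(\fu,\cR)^V$ reduces to the constants. This gives $H^*(\X,\cO)$.

The $\bar\partial$-operator of $\Theta=T^\C\K/T^{0,1}\X$ is given by the Lie bracket with $\fl$. Let $\mathcal E$ be the bundle $T^\C\K/\fu^L$ with the same operator; it corresponds to $N=\fg/\fu$. Since $[\fl,Z_V]\subset\fu^L$, there is an exact sequence
\begin{equation}\label{atiyah}
0\to\cO\otimes V\to\mathcal E\to\Theta\to0 .
\end{equation}
Put $M^q=H^q(\fu,\cR\otimes\fg/\fu)^V$. Using $\cR\otimes\fg^L=\cR\otimes\fg^R$, we get an exact sequence of modules of vector fields
$$0\to\cR\otimes\fu^L\to\cR\otimes\fg^R\to\cR\otimes\fg/\fu\to0 .$$
As $\fu^L$ commutes with $\fg^R$, the space $H^q(\fu,\cR\otimes\fg^R)^V$ is $\fh^R\oplus\fN^0$ for $q=0$ and $\fN^q$ for $q>0$.

Filter $\fu$ by $\fl$-submodules whose successive quotients are the positive root spaces. By Lemma~\ref{lem:nonres}, $H^*(\fu,\cR\otimes\fu^L)^V$ is concentrated in degree one. It has weight zero, and its dimension is the number $\dim\fh'$ of simple roots. Its map to $\fN^1$ vanishes, because $\fN^1$ has no zero weight. The long exact sequence now shows that $M^q=\fN^q$ for $q>0$, and that $M^0$ is the sum of $\fN^0$ and a space of weight zero and dimension $\dim\fh+\dim\fh'$.

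This last space is $\fd$. Indeed $\fd$ injects into it: if $Z_{(x,y)}$ is a section of the bundle spanned by $\fu^L$, evaluation on $N(\T)$ gives $wx+y=0$ for all $w$, so $x=y=0$. By \eqref{HS}, the map $H^q(\X,\cO\otimes V)\to H^q(\X,\mathcal E)$ is the inclusion of $\bigwedge^qV^*\otimes V$ in $\bigwedge^qV^*\otimes\fd$. The result follows from \eqref{atiyah}.
\end{proof}

\section{Classification of the induced structures}

From now on $\K$ is semisimple, so $\fd=\fh\oplus\fh$. In odd dimension we put $V=d\Lambda(\{0\}\times\C^r)$ and $\xi=d\Lambda(\mathbf e_0)\in\ft\oplus\ft$. The nacs induced by $\Lambda$ consists of the CR-bundle $T^{0,1}$ spanned by $Z_V\oplus\fu^L$ and the vector field $Z_\xi$. An isomorphism of nacs is a diffeomorphism preserving both.

Let $\Gamma$ be the finite group of automorphisms of $\fh$ induced by automorphisms of $\K$ that preserve $\T$ and the positive roots. The group $W\rtimes\Gamma$ acts on $\fd$ by $(w,\sigma)(x,y)=(w\sigma x,\sigma y)$.

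\begin{thm}\label{thm:class}
Let $\Lambda$ and $\Lambda'$ be admissible.
\begin{enumerate}[\bf (i)]
\item In even dimension, $\X_\Lambda$ and $\X_{\Lambda'}$ are biholomorphic if and only if $V$ and $V'$ lie in the same orbit of $W\rtimes\Gamma$. Moreover, $\Aut(\X_\Lambda)$ is transitive if and only if $\Lambda_1$ is trivial.
\item In odd dimension, the two nacs are isomorphic if and only if $(V,\xi)$ and $(V',\xi')$ lie in the same orbit of $W\rtimes\Gamma$.
\end{enumerate}
\end{thm}

Thus the biholomorphism classes are parametrized by an open subset of the Grassmannian of $r$-planes in $\C^{4r}$, explicitly given by Theorem~\ref{thm:trans}, modulo a finite group. We need one lemma.

\begin{lem}\label{lem:torus}
The image $\mathbb T$ of $\T\times\T$ is a maximal compact torus in the automorphism group of the complex structure, or nacs, induced by $\Lambda$.
\end{lem}

\begin{proof}
We first treat the even-dimensional case, without assuming $\K$ semisimple. By Theorem~\ref{thm:coh}, the Lie algebra of a compact torus containing $\mathbb T$ lies in $\fd/V$. Since $A_1+A_2$ is invertible, there is a real decomposition
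$$\fd=V\oplus\operatorname{Lie}\mathbb T\oplus\{(x,-x):x\in\fa\cap\fh'\}.$$
A larger torus would thus contain the flow of some $(x,-x)\neq0$. This flow fixes $e\in\X$, and its differential there has the eigenvalues $e^{-t\alpha(x)}$, $\alpha>0$. These are not all bounded in $t$, a contradiction.

In odd dimension, add the vector $\xi+\mathrm i\,\partial/\partial\theta$ to $V$. This gives an admissible morphism for $\K\times S^1$, with the same determinants up to a common factor. The automorphisms $F$ of the nacs form a closed subgroup of the biholomorphism group of $\K\times S^1$, through $F\mapsto F\times\mathrm{id}$. As $\mathbb T\times S^1$ is maximal there, $\mathbb T$ is maximal too.
\end{proof}

\begin{proof}(of the Theorem)
Left translations by $N(\T)$, and the automorphisms of $\K$ defining $\Gamma$, preserve $\fu^L$ and act on the fields $Z_z$ through $W\rtimes\Gamma$. This proves that the conditions are sufficient.

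Conversely, let $F$ be an isomorphism. Maximal compact tori of a Lie group are conjugate. By the lemma we may therefore assume that $F_*Z_z=Z_{\phi z}$, where $\phi$ is an automorphism of $\mathbb T$, extended linearly to $\fd$. By Theorem~\ref{thm:coh}, applied to $\K\times S^1$ in the odd case, $V$ is the set of $z\in\fd$ such that $Z_z$ is a section of $T^{0,1}$. Hence $V'=\phi V$, and also $\xi'=\phi\xi$. It remains to prove that $\phi\in W\rtimes\Gamma$.

The isotropy algebra of $k$ is $\{(x,y)\in\ft\oplus\ft:\Ad_{k^{-1}}x=-y\}$. Its dimension equals $\rank\K$ exactly when $k\in N(\T)$, and on the component $w\T$ it is
$$\ft_w=\{(-wy,y):y\in\ft\}.$$
So $\phi$ permutes the spaces $\ft_w$. After a left translation we may assume that it preserves $\ft_1$.

At a point of $w\T$, the nonzero weights of $\ft_w$ acting on $T^{0,1}$ by Lie bracket are the forms $\gamma(y)$ with $\gamma>0$. Identify each $\ft_w$ with $\ft$ by means of $y$. Then $\phi|_{\ft_w}$ becomes a linear map $\sigma_w$ of $\ft$ that permutes the positive roots. In particular $\sigma_w$ is orthogonal for the Killing form and normalizes $W$. Put $\sigma=\sigma_1$. The map $\psi=(\sigma,\sigma)^{-1}\phi$ has the same properties as $\phi$ and is the identity on $\ft_1$.

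Now $\ft_1\cap\ft_w$ is the fixed space of $w$, and $s_i$ is the only element of $W$ with fixed space $\ker\alpha_i$. So $\psi$ preserves $\ft_{s_i}$. It acts there as an orthogonal map fixing $\ker\alpha_i$ pointwise and preserving the positive roots, that is, as the identity. The spaces $\ft_1$ and $\ft_{s_i}$, for all $i$, span $\ft\oplus\ft$. Hence $\phi=(\sigma,\sigma)$. Since $\phi$ preserves the subtorus $\{e\}\times\T$ of $\mathbb T$, the diagram automorphism $\sigma$ preserves the lattice of $\T$. So $\sigma\in\Gamma$.

Finally, assume that $\X_\Lambda$ is homogeneous. Then $\fd\oplus\fN^0$ spans the tangent space at every point. At a point of $w\T$ this space maps onto $\fg/\mathfrak b$ by left translation. There $\fd$ maps to zero, and $e_\alpha^R$ maps to a root vector for $w^{-1}\alpha$. Letting $w$ vary, we see that each root $\alpha$ occurs in $\fN^0$. That is, there is a nonzero $f_\alpha\in\C[\Y]$ on which $V$ acts by $\alpha\circ d\Lambda_1$. The product $f_\alpha f_{-\alpha}$ descends to $\X$, so it is a nonzero constant. The units of $\C[\G]$ are constant, and hence $\alpha\circ d\Lambda_1=0$ for all $\alpha$. So $\Lambda_1$ is trivial. The converse is clear.
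\end{proof}

\section{Deformations and structures not associated to Abelian actions}

Let $\K$ be semisimple of rank $2r$ and let $\Lambda$ be admissible. By Corollary~\ref{cor:star}, $A_2$ is invertible. Choose a complement $\fh''$ of $d\Lambda_2(\C^r)$ in $\fh$ and put
$$\fm=(\fh'')^L\oplus\fh^R\oplus\fN^0 .$$
This is a Lie algebra, since $\fh^R\oplus\fN^0=(\C[\Y]\otimes\fg^R)^V$ is a Lie algebra normalized by $\fh^L$. It consists of $V$-invariant holomorphic vector fields on $\Y$, and it maps isomorphically onto $H^0(\X,\Theta)$. Let
$$\cC=\{\epsilon\in V^*\otimes\fm:\ [\epsilon(v),\epsilon(v')]=0\text{ for all }v,v'\in V\}$$
be the complex space, possibly non-reduced, defined by these quadratic equations.

\begin{thm}\label{thm:kur}
For $\epsilon\in\cC$ near $0$, the vector fields $v+\epsilon(v)$ generate a free and proper $\C^r$-action on $\Y$ transverse to $\K$. The orbit spaces form a deformation of $\X_\Lambda$ over the germ $(\cC,0)$. This is the Kuranishi family of $\X_\Lambda$ if and only if $\Lambda$ has no resonance of length one. The admissible $\Lambda$ having such a resonance form a locally finite union of proper analytic subsets.
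\end{thm}

For $\Lambda_1$ trivial, the only resonances have $w=1$ and $\lambda=0$, and we recover the Kuranishi space of \cite{IK1}.

\begin{proof}
Let $p:\Y=V\times\K\to V$ be the projection. The fields in $\fm$ are $V$-invariant and $\K$ is compact. So they are complete, and for small $\epsilon$ we have $|dp(\epsilon(v))|\le|v|/2$ on all of $\Y$. As in the proof of Theorem~\ref{thm:trans}, $p$ maps each orbit of the new action diffeomorphically onto $V$, and the action is proper.

The quotient of $\Y\times\cC$ is then a deformation of $\X$ over $(\cC,0)$. Its $(0,1)$-bundle on $\K$ is spanned by $\fu^L$ and the fields $Z_v+\epsilon(v)$. Up to sign, its Kodaira--Spencer map is therefore the inclusion of $V^*\otimes\fm$ in
$$H^1(\X,\Theta)=(V^*\otimes\fm)\oplus\fN^1 .$$
If $\fN^1\ne0$, the family is not complete.

Assume $\fN^1=0$. The fields in $\fm$ lift to the bundle $\Y\to\X$ and so preserve its class. Hence they act trivially on $H^1(\X,\cO)=V^*$. It follows that the bracket on $H^1(\X,\Theta)$ is
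$$[\theta\otimes\eta,\theta'\otimes\eta']=\theta\wedge\theta'\otimes[\eta,\eta']\in\ext^2V^*\otimes\fm\subset H^2(\X,\Theta).$$
The Kuranishi space $\mathcal K$ is the zero set of a map $H^1(\X,\Theta)\to H^2(\X,\Theta)$ whose Taylor series begins with this bracket \cite{Kur}. So the graded ring of $\cO_{\mathcal K,0}$ is a quotient of the graded ring of $\cO_{\cC,0}$. On the other hand, the classifying map $\cC\to\mathcal K$ is bijective on Zariski tangent spaces, so $\cO_{\mathcal K,0}\to\cO_{\cC,0}$ is onto. Comparing the dimensions of the quotients by each power of the maximal ideal, we see that it is an isomorphism.

The last assertion holds because the bound \eqref{bound} is locally uniform in $\Lambda$, and each resonance is a nontrivial linear condition on $d\Lambda$.
\end{proof}

A family can fail to be complete while still containing every nearby manifold up to biholomorphism. We now show that a resonance of length one produces new manifolds.

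\begin{defn}
A complex manifold is \emph{associated to an Abelian action} on $\Y$ if there is a holomorphic $\C^r$-action on $\Y$, not necessarily of the form $\varphi_\Lambda$, such that one of the following holds:
\begin{enumerate}[\rm (a)]
\item the action fulfills (III), and the manifold is biholomorphic to $\K$ with the induced complex structure;
\item the action is free and proper, and the manifold is biholomorphic to the orbit space.
\end{enumerate}
A resonance $(\alpha,s_i,\lambda,\mu)$ of length one is \emph{exceptional} if $-s_i\cdot\lambda$ is dominant.
\end{defn}

Write $\lambda=\sum\lambda_j\omega_j$ in terms of the fundamental weights. For $j\neq i$ one has $\langle s_i\cdot\lambda,\alpha_j^\vee\rangle=\lambda_j-(\lambda_i+1)\langle\alpha_i,\alpha_j^\vee\rangle$. So a resonance is exceptional only if $\alpha_i$ belongs to a factor $\mathfrak{su}(2)$ of $\fk$ and $\lambda$ is a multiple of $\omega_i$.

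\begin{thm}\label{thm:new}
If $\Lambda$ has a resonance of length one that is not exceptional, then $\X_\Lambda$ has a deformation $\X_t$, over a disc, such that no $\X_t$ with $t\ne0$ is associated to an Abelian action on $\Y$.
\end{thm}

\begin{cor}\label{cor:new}
Let $\K$ be a semisimple compact connected Lie group of even positive dimension.
\begin{enumerate}[\bf (i)]
\item If $\fk$ has no factor $\mathfrak{su}(2)$, then all sufficiently small deformations of $\X_\Lambda$ are associated to Abelian actions if and only if $\Lambda$ has no resonance of length one.
\item In all cases, $\K$ carries complex structures that are deformation equivalent to left-invariant ones and are not associated to any Abelian action on $\Y$.
\end{enumerate}
\end{cor}

\begin{proof}(of the Corollary)
Part (i) combines Theorems~\ref{thm:kur} and~\ref{thm:new}. For (ii), by Corollary~\ref{cor:star} it is enough to find an admissible $\Lambda$ with a non-exceptional resonance of length one.

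Take $i\ne j$ and $\lambda=4\rho$. Then $\lambda+\alpha_i$ is dominant, and $\nu=s_i\cdot\lambda=s_i(\lambda+\alpha_i)$. Let $h\in\fa$ be the positive multiple of the $j$-th fundamental coweight with $(\lambda+\alpha_j)(h)=1$. For all $w\in W$,
$$\nu(wh)\le(\lambda+\alpha_i)(h)=\lambda(h)<1.$$
Choose $\Lambda_2$ with $A_2$ invertible, and set $d\Lambda_1(c)=-\nu(d\Lambda_2(c))\,h$. Then
$$\det(A_2+wA_1)=(1-\nu(wh))\det A_2,$$
so $\Lambda$ is admissible. It has the resonance $(-\alpha_j,s_i,\lambda,\lambda)$, which is not exceptional since $\lambda_j>0$.
\end{proof}

We now construct $\X_t$. Fix a non-exceptional resonance $(\alpha,s_i,\lambda,\mu)$ of weight $\beta$. Let $f\in E_\lambda^*\otimes E_\lambda$ be a nonzero function of weight $(\mu,s_i\lambda)$. Let $\fl_t$ be obtained from $\fl$ by keeping $Z_V$ and the fields $e_\gamma^L$ with $\gamma>0$, $\gamma\ne\alpha_i$, and replacing $e_{\alpha_i}^L$ by
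$$\tilde e=e_{\alpha_i}^L+t\,f\,e_\alpha^R .$$
For these $\gamma$ the root $s_i\gamma$ is positive, so $e_\gamma^Lf=0$ and $[\tilde e,e_\gamma^L]=[e_{\alpha_i},e_\gamma]^L$. If $z=(x,y)\in\ker\beta$, then $[Z_z,\tilde e]=\alpha_i(y)\tilde e$, and this applies in particular to $z\in V$. Hence $\fl_t$ is a Lie algebra isomorphic to $\fl$.

For small $t$, the algebra $\fl_t$ spans the $(0,1)$-bundle of a complex structure $\X_t$ on $\K$. This structure is invariant under the torus $\mathrm S\subset\T\times\T$ whose complexified Lie algebra is $\ker\beta$. Up to sign, the Kodaira--Spencer class $\kappa$ is represented by the cochain $e_{\alpha_i}\mapsto fe_\alpha^R$, which vanishes on the other generators. This is Kostant's representative of a class in \eqref{kostant2}, tensored with $e_\alpha^R$. So $\kappa$ is a nonzero element of $\fN^1$ of weight $\beta$.

Replacing $e_{\alpha_i}^L$ by $\tilde e$ in \eqref{bundle} defines a holomorphic principal $V$-bundle $\Y_t\to\X_t$, on which $\mathrm S$ acts. On $\Y_t$ we have $\partial_v=Z_v^{1,0}$. So the fields generating the principal action are complex combinations of the holomorphic fields generating $\mathrm S$. The theorem will follow by counting $\mathrm S$-invariant vector fields in two ways.

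\begin{lem}\label{lem:few}
For small $t\neq0$, the class of $\Y_t$ is an isomorphism $V^*\to H^1(\X_t,\cO)$, and $\dim H^0(\Y_t,\Theta)^{\mathrm S}<4r$.
\end{lem}

\begin{proof}
If $\theta\in V^*$ is $\bar\partial$-exact on $\X_t$, then $\theta(v)=Z_vg$ for some function $g$. Integration over $\K$ gives $\theta=0$. By semicontinuity $\dim H^1(\X_t,\cO)\le r$, and the first claim follows.

An $\mathrm S$-invariant holomorphic vector field on $\Y_t$ commutes with the fields $\partial_v$, so it projects to $\X_t$. The kernel of this projection is $V$. It thus suffices to prove that $\dim H^0(\X_t,\Theta)^{\mathrm S}<3r$.

We first note that $H^0(\X,\Theta)^{\mathrm S}=\fd/V$. Otherwise a nonzero real multiple of $\beta$ would be a weight of $\fN^0$, and so a nonzero multiple of $s_i\cdot\lambda$ would be dominant. As $\langle s_i\cdot\lambda,\alpha_i^\vee\rangle<0$, the resonance would be exceptional.

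Suppose that $\dim H^0(\X_t,\Theta)^{\mathrm S}\geq3r$ along a sequence of nonzero $t\to0$. Identify the tangent bundle of $\X_t$ with that of $\X$, so that its Dolbeault operator is $\bar\partial+[\phi_t,\cdot\,]$, with $\phi_t=t\phi'+O(t^2)$ and $\phi'$ representing $\pm\kappa$. Since $\dim(\ker\beta/V)=3r-1$, we can choose $\mathrm S$-invariant solutions $\eta_t$ of $\bar\partial\eta_t+[\phi_t,\eta_t]=0$ that have $L^2$-norm one and are orthogonal to $\ker\beta/V$.

By elliptic estimates, a subsequence converges smoothly to an element $\eta_0$ of $\fd/V$, which satisfies $\beta(\eta_0)\neq0$. The form $[\phi',\eta_0]=-\lim\bar\partial(\eta_t/t)$ is exact. But its class is $\pm\beta(\eta_0)\kappa\ne0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:many}
Assume that $\K$ is simply connected and that $\C^r$ acts holomorphically on $\Y$. Let $\PP$ be a holomorphic principal $\C^r$-bundle over a compact connected manifold $\mathrm M$. Let $D:\PP\to\Y$ be an equivariant local biholomorphism that has a smooth section over $\K$.
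\begin{enumerate}[\bf (a)]
\item The class $(\C^r)^*\to H^1(\mathrm M,\cO)$ of $\PP$ is injective.
\item Let a compact torus $\mathrm S$ act on $\PP$ by biholomorphisms, and assume that the generators of the principal action are complex combinations of the holomorphic fields generating $\mathrm S$. Then $\dim H^0(\PP,\Theta)^{\mathrm S}\ge4r$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following facts from \cite{VP}. The variety $\overline\Y=\operatorname{Spec}\C[\Y]$ is a normal cone spanning $E=\bigoplus E_{\omega_i}$. The complement of $\Y$ in it has codimension two, and its irreducible components are the sets $\overline\Y\cap\{z_i=0\}$, where $z_i$ is the component in $E_{\omega_i}$. By normality, the $\C^r$-action extends to $\overline\Y$. It preserves each of these components, and therefore fixes their intersection, which is the vertex $o$.

Normalize the $\K$-invariant norms so that $|z_i|=1$ on $\K$. A smooth function $g$ on $\K$ killed by $\fu^L$ has a Peter--Weyl expansion $\sum g_\lambda$, with $g_\lambda\in\C[\Y]$ of right weight $\lambda$, converging in $C^\infty(\K)$. As $g_\lambda$ is a Fourier coefficient for the right $\T$-action,
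$$|g_\lambda(z)|\le\sup\nolimits_\K|g|\ \prod|z_i|^{\lambda_i}.$$
So the series converges on the neighborhood $\Omega=\{z\in\overline\Y:|z_i|<1\text{ for all }i\}$ of $o$. Restricting along the section of $D$, we obtain a continuous algebra morphism $j:\cO(\PP)\to\cO(\Omega)$, with $j(g\circ D)=g|_\Omega$ for $g\in\cO(\overline\Y)$. Put $\ev(g)=(jg)(o)$.

For a holomorphic vector field $\eta$ on $\PP$, let $j\eta$ be the vector field on $\Omega$ with components $j(\eta(u\circ D))$, $u\in E^*$. The identity
$$j(\eta g)=(j\eta)(jg)$$
holds when $g$ is the pull-back of a polynomial. It then holds in general by approximation in $C^\infty(\K)$, because along the section $\eta g$ is a derivative of the restriction of $g$ to $\K$. In particular $j\eta$ is tangent to $\overline\Y$, and $j$ preserves brackets. The generators $\eta_c$ of the principal action satisfy $j\eta_c(o)=0$. So $\ev(\eta_cg)=0$ for all $g$.

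If $\theta\in(\C^r)^*$ is in the kernel of the class of $\PP$, there is $g\in\cO(\PP)$ with $\eta_cg=\theta(c)$ for all $c$. Applying $\ev$ gives $\theta=0$. This proves (a).

For (b), let $g\in\cO(\PP)$ be a nonconstant eigenfunction of $\mathrm S$. It is an eigenfunction of each $\eta_c$. Some eigenvalue is nonzero, since $\mathrm M$ is compact, and so $\ev(g)=0$. By Fourier expansion, $\ev$ is $\mathrm S$-invariant. Consequently the closed Lie algebra
$$\mathcal V=\{\eta:j\eta(o)=0\}=\{\eta:\ev(\eta g)=0\text{ for all }g\in\cO(\PP)\}$$
is $\mathrm S$-invariant and contains the space $\mathfrak s$ of holomorphic fields generating $\mathrm S$.

Let $\mathfrak G$ be the Lie algebra of the stabilizer of $\overline\Y$ in $\mathrm{GL}(E)$. Taking the linear part of $j\eta$ at $o$ gives a continuous Lie algebra morphism $\tau:\mathcal V\to\mathfrak G$. It is onto, because the elements of $\mathfrak G$ can be pulled back by $D$. Expanding the elements of $\mathcal V$ in Fourier series under $\mathrm S$, we see that $\tau(\mathfrak s)$ acts diagonalizably on $\mathfrak G$ and that its centralizer is $\tau(\mathcal V^{\mathrm S})$.

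This centralizer is the generalized kernel of $\operatorname{ad}x$ for a generic $x\in\tau(\mathfrak s)$. Its dimension is therefore at least that of a Cartan subalgebra of $\mathfrak G$. The stabilizer of $\overline\Y$ is an algebraic group containing the image of $\HH\times\HH$, a torus of dimension $4r$. Hence $\dim\mathcal V^{\mathrm S}\ge4r$.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:new})
A $\C^r$-action on $\Y$ lifts to the universal covering, as does the construction of $\X_t$. So we may assume that $\K$ is simply connected.

Suppose that $\X_t$ is associated to an Abelian action for some small $t\neq0$. If the action is free and proper, put $\PP=\Y$ and $D=\mathrm{id}$. If it fulfills (III), put $\PP=\C^r\times\K$, let $D$ be the action map, and pull back the complex structure by $D$. In both cases $\PP$ is a principal bundle over $\X_t$ as in Lemma~\ref{lem:many}.

By part (a) of that lemma and by Lemma~\ref{lem:few}, the classes of $\PP$ and of $\Y_t$ are both isomorphisms onto $H^1(\X_t,\cO)$. After a linear identification of $\C^r$ with $V$, the two bundles are therefore isomorphic. Now Lemma~\ref{lem:many}(b) gives $\dim H^0(\Y_t,\Theta)^{\mathrm S}\geq4r$, which contradicts Lemma~\ref{lem:few}.
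\end{proof}

\begin{exam}
In Example~\ref{ex:su2}, the relation $2b_1=b_2+a_1+a_2$ is a resonance of length one, with $w=s_1$, $\lambda=\mu=\omega_2$ and $\alpha=-\alpha_2$. It is not exceptional. It holds for the admissible values $a_1=a_2=1$, $b_1=\mathrm i$, $b_2=2\mathrm i-2$. The corresponding structure on $S^3\times S^3$ thus has small deformations that are not induced by any holomorphic flow on $(\C^2\setminus\{0\})^2$ transverse to $S^3\times S^3$. Other complex structures on $S^3\times S^3$ were constructed by Tsuji \cite{Tsu}; we have not compared them with these.
\end{exam}

\begin{rem}\label{rem:open}
Suppose that $\Lambda$ has resonances of length one and that all of them are exceptional, so that $\fk$ has a factor $\mathfrak{su}(2)$. Then the family of Theorem~\ref{thm:kur} is not complete, but we do not decide whether the missing deformations are associated to other Abelian actions. In the presence of resonances of length one, Theorem~\ref{thm:coh} gives the tangent and obstruction spaces of the Kuranishi space, but we have not determined its equations. Deformations of nacs are not treated here.
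\end{rem}

\end{document}
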